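\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Off-Center Octagonal PETs:\\ Renormalization and Ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\medskip}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\dE{{\sf E}}
\def\dN{{\sf N}}
\def\dW{{\sf W}}
\def\dS{{\sf S}}

\begin{document}
\maketitle

\begin{abstract}
An octagonal PET is a polygon exchange built from two parallelograms and
two lattices. Schwartz proved, with computer assistance, that the
$1$-parameter family in which the parallelograms are concentric is
renormalizable. We extend this theorem to the $3$-parameter family in
which they have different centers, under a bound on the offset whose
constant is sharp. The proof uses no computer. For every irrational
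parameter and every nonzero offset, we deduce that there are only
finitely many periodic tiles and that the aperiodic set is a polygonal
set of positive area. The map is ergodic on this set for all offsets in
an explicit polygon about the origin, and ergodicity can fail just
outside the polygon. As an application, we find concentric systems in
every dimension $2n\ge4$ whose limit sets have interior.
\end{abstract}

\section{Introduction}

\subsection{Background}

A {\it polytope exchange transformation\/}, or PET, cuts a polytope into
finitely many pieces and reassembles it by translating each piece. In
dimension one these maps are studied by means of Rauzy induction
[{\bf R}]. In the plane, renormalization schemes are known for a few
families of piecewise isometries, among them those of Hooper [{\bf H}],
Lowenstein and Vivaldi [{\bf LV}], and Yi [{\bf Y}], and the octagonal
PETs of Schwartz [{\bf S1}].

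The main theorem of [{\bf S1}] renormalizes the octagonal PETs whose two
parallelograms have a common center. One consequence is that, at an
irrational parameter, there are infinitely many periodic tiles and they
have full area. The theory is developed further in [{\bf S2}] and in the
monograph [{\bf S3}].

Two problems raised in [{\bf S1}] motivate this paper. First, the proof
there rests on eight computer calculations, and [{\bf S1}, \S5.1] asks
for a conceptual argument. Second, a remark in [{\bf S1}, \S2.2] reports
experiments with parallelograms that are not concentric. For every such
placement the limit set appeared to contain open sets, and some orbits
appeared to be dense in open sets. We know of no earlier theorem about
these off-center systems.

We give a short proof of renormalization which applies to the off-center
systems as well. For irrational parameters we then confirm the first
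observation for every placement, and the second for all placements
outside a bounded neighborhood of four lines and for many inside it.

\subsection{The Planar Construction}

Fix a parameter $s>0$ and an {\it offset\/} $c=(c_1,c_2)\in\R^2$. Define
$$F_1=\{|x-y|<1,\ |y-c_2|<s\},\qquad F_2=\{|x+y|<1,\ |x-c_1|<s\},$$
$$L_1=\Z(2,0)+\Z(2s,-2s),\qquad L_2=\Z(0,2)+\Z(2s,2s).$$
Each $F_j$ is a fundamental domain for both lattices. The map $f=f_{s,c}$
of $X=F_1$ moves a point into $F_2$ by a vector of $L_2$, and then back
into $F_1$ by a vector of $L_1$. This amounts to four steps.
\begin{enumerate}
\item Add the multiple of $(2s,2s)$ which makes $|x-c_1|<s$.
\item Add the multiple of $(0,2)$ which makes $|x+y|<1$.
\item Add the multiple of $(2s,-2s)$ which makes $|y-c_2|<s$.
\item Add the multiple of $(2,0)$ which makes $|x-y|<1$.
\end{enumerate}
The centers of $F_1$ and $F_2$ are $(c_2,c_2)$ and $(c_1,-c_1)$. So every
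relative position of the parallelograms occurs for exactly one $c$, and
$c=0$ is the case treated in [{\bf S1}]. We write
$$D=\{|x|+|y|<1\},\qquad
O_s=F_1\cap F_2=\{z\in D:\ \|z-c\|_\infty<s\}.$$
The map $f$ is the identity on $O_s$, the {\it trivial tile\/}.

\subsection{The Tiling and the Aperiodic Set}

A {\it periodic tile\/} is a maximal convex polygon on which all iterates
of $f$ are defined and $f$ is periodic. The {\it aperiodic set\/}
$\Omega$ consists of the points whose orbits are defined and infinite.
Its closure lies in the limit set of [{\bf S1}]. A {\it polygonal set\/}
is a finite union of convex polygons, up to countably many lines.

\begin{theorem}
\label{tiling}
Let $s$ be irrational and $c\ne0$. The periods of the periodic points are
bounded, in terms of $s$ and a lower bound for $|c|$. There are finitely
many periodic tiles, and $\Omega$ is a polygonal set of positive area.
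In particular, the limit set has interior.
\end{theorem}

We call $(s,c)$ {\it tame\/} if
\begin{equation}
\label{tame}
\|c\|_\infty\le s\qquad{\rm and}\qquad\|c\|_1\le1.
\end{equation}
We say that $f$ is {\it transitive\/} on an invariant set if some orbit
is dense in that set.

\begin{theorem}
\label{dynamics}
Let $s$ be irrational and $c\ne0$.
\begin{enumerate}
\item If $(s,c)$ is tame, then $f$ is ergodic on $\Omega$ with respect to
area.
\item Suppose that exactly one inequality in (\ref{tame}) holds. Put
$\delta=\big||c_1|-|c_2|\big|$ if it is the first, and
$\delta=\min(|c_1|,|c_2|)/s$ if it is the second. If $\delta\le1$, then
$f$ is transitive on $\Omega$. If $\delta>1$, then $\Omega$ splits into
two invariant polygonal sets of positive area. The map is transitive on
one of them, and each orbit in the other lies on finitely many parallel
lines.
\item If $\min(|c_1|,|c_2|)\ge1+s$ and $\big||c_1|-|c_2|\big|\ge1+2s$,
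then there are at most four invariant open sets, with dense union in
$X$, on each of which $f$ is transitive.
\end{enumerate}
\end{theorem}

\noindent
{\bf Remark:\/} In all three cases some orbit is dense in an open set.
The offsets not covered violate both inequalities in (\ref{tame}) and lie
within a bounded distance of the axes or the diagonals.
Theorem \ref{tiling} applies to them, but we have not proved that they
have an orbit dense in an open set.

\subsection{Renormalization}

Carry out Steps 1 and 3 one unit at a time, and call each unit move a
{\it jump\/}. We will see that a jump is determined by its midpoint. The
{\it jump map\/} sends the midpoint of a jump to the midpoint of the next
jump along the same orbit. An orbit without jumps has period at most $2$,
and the other orbits of $f$ correspond bijectively to the orbits of the
jump map.

As in [{\bf S1}], $f|S$ denotes the first return map to a set $S$. Given
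$t\le s$, let $Y=X_{t,c}-O_t$, and define
$$\phi(x,y)=(x,y)+{\rm sign}(x)\,(s-t)(1,1),\qquad Z=\phi(Y).$$

\begin{theorem}[Main]
Suppose that $0<t\le s$ and $\|c\|_\infty\le t$.
\begin{enumerate}
\item If $s-t\in\Z$, then $f_{s,c}$ and $f_{t,c}$ have the same jump map.
If $s+t\in\Z$, then their jump maps are inverse to each other.
\item If $s-t$ is a positive integer $m$, then $Z\subset X_{s,c}$ and
$\phi$ conjugates $f_{t,c}|Y$ to $f_{s,c}|Z$. The orbits which miss $Z$
have period at most $2$, and fill the sets $O_{s-k}\pm k(1,1)$ for
$k=0,\dots,m$.
\item If $s+t=1$ and $\|c\|_1\le s-t$, then $Z\subset X_{s,c}$ and $\phi$
conjugates $f_{t,c}|Y$ to $f_{s,c}^{-1}|Z$. Every orbit outside the
trivial tile meets $Z$.
\end{enumerate}
\end{theorem}

\noindent
{\bf Remarks:\/}\newline
(i) Schwartz's renormalization map is $R(s)=1-s$ for $s>1/2$, and $R(s)$
is the fractional part of $1/(2s)$ for $s<1/2$. When $c=0$, Statement 3
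gives his conjugacy for $s>1/2$. Statement 2 and the Inversion Lemma
below give it for $s<1/2$.\newline
(ii) The hypotheses of Statement 3 say that $O_s$ has all eight of its
sides, some possibly of length zero.\newline
(iii) Inversion magnifies the offset. So an off-center system is
renormalized only finitely often, and Theorems \ref{tiling} and
\ref{dynamics} come from an analysis of the last stage.
\medskip

One might hope to drop the bound on $c$. This is impossible, and the
bound cannot be multiplied by any constant greater than $1$.

\begin{theorem}
\label{sharp}
Let $t<1/2$ be irrational, let $c=(a,a)$ with $t<a\le1/2$, and let
$s=1\pm t$. Then $f_{s,c}$ is ergodic on its aperiodic set and $f_{t,c}$
is not. Hence no first return maps of $f_{s,c}^{\pm1}$ and $f_{t,c}$, to
sets meeting all aperiodic orbits, are conjugate by a piecewise
similarity.
\end{theorem}

\subsection{Higher Dimensions}

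Schwartz attaches a PET in $\R^{2n}$ to each $M\in GL_n(\R)$. We recall
the definition in \S\ref{higher}. These systems are concentric, but they
contain the off-center planar systems. As a result, the theorem of
[{\bf S1}] that the limit set has measure zero fails in every higher
dimension.

\begin{theorem}
\label{high}
Let $n\ge2$ and
$$M=\begin{pmatrix}M_0&0\\ \kappa^TM_0&s\end{pmatrix},$$
where $M_0\in GL_{n-1}(\R)$, $\kappa\in\R^{n-1}$ is nonzero, and $s>0$ is
irrational. The PET of $M$ has an open set fibered by invariant planar
slices. It acts on these slices as the maps $f_{s,c}$, with $c$ ranging
over a neighborhood of $0$. Its limit set has interior.
\end{theorem}

\subsection{Organization}

\S2 contains the elementary facts about jumps, and \S3 proves the Main
Theorem. In \S4 we prove Theorem \ref{tiling}. Statement 1 of
Theorem \ref{dynamics} is proved in \S5. The other two statements, and
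Theorem \ref{sharp}, are proved in \S6. In \S7 we prove
Theorem \ref{high}. No result from [{\bf S1}] is used in the proofs.

\section{Symmetry and Jumps}

We identify $\R^2$ with $\C$ and write $\langle\ ,\ \rangle$ for the real
inner product. Except in \S6, where they play a role, we discard the
countably many lines on which some iterate of a map under discussion is
undefined.

\subsection{Symmetry}

Multiplication by $i$ carries Steps $1,2,3,4$ for the offset $c$ to Steps
$3,4,1,2$ for the offset $ic$. Hence $f_{s,c}$ and $f_{s,ic}$ are
conjugate by a piecewise isometry. The next symmetry is the off-center
form of the Inversion Lemma of [{\bf S1}]. Note that it reverses time.

\begin{lemma}[Inversion]
A similarity conjugates $f_{s,c}$ to $f_{s',c'}^{-1}$, where
$$s'=\frac1{2s},\qquad c'=-\frac{(c_1+c_2,\ c_1-c_2)}{2s}.$$
\end{lemma}

\startproof
Translate by $-c$ and then apply $(x,y)\mapsto(x+y,x-y)/(2s)$. This
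carries $F_j$ to the parallelogram $F_j$ of $(s',c')$, and its linear
part carries $L_j$ to the lattice $L_{3-j}$ of $s'$. Exchanging the roles
of the lattices inverts the map.
\endproof

We have $\|c'\|_\infty=\|c\|_1/(2s)$ and $\|c'\|_1=\|c\|_\infty/s$. So
inversion exchanges the two inequalities in (\ref{tame}). It also
exchanges the two definitions of $\delta$ in Theorem \ref{dynamics}, and
the two inequalities in Statement 3 of that theorem.

\subsection{The Four Kinds of Jumps}

Let $e$ range over $\dE=1$, $\dN=i$, $\dW=-1$, $\dS=-i$, and put
$v_e=(1+i)e$. Thus $\langle v_e,e\rangle=\langle v_e,ie\rangle=1$. An
{\it $e$-jump\/} is a jump by the vector $-2sv_e$. The diamonds
$D+kv_e$, $k\in\Z$, tile a diagonal strip $\Sigma_e$. Define
$$T_e=\{w\in\Sigma_e:\ \langle w-c,e\rangle>0>\langle w-c,ie\rangle\}.$$
Explicitly,
\begin{align*}
T_\dE&=\{x>c_1,\ y<c_2,\ |x-y|<1\},&
T_\dN&=\{x>c_1,\ y>c_2,\ |x+y|<1\},\\
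T_\dW&=\{x<c_1,\ y>c_2,\ |x-y|<1\},&
T_\dS&=\{x<c_1,\ y<c_2,\ |x+y|<1\}.
\end{align*}
These bounded sets are disjoint and do not depend on $s$. Let $T$ be
their union.

\begin{lemma}
\label{mid}
Consider all the jumps made in computing $f(p)$, as $p$ ranges over $X$.
Taking midpoints gives a bijection from the $e$-jumps to $T_e$.
\end{lemma}

\startproof
By symmetry take $e=\dE$. An $\dE$-jump starts at a point of $\Sigma_\dE$
with $x>c_1+s$ and $y<c_2+s$, so its midpoint is in $T_\dE$. Conversely,
let $w\in T_\dE$. There is a unique integer $j$ for which
$p=w+(2j+1)s(1,1)$ lies in $F_1$, and $j\ge0$ because $w$ has $y<c_2$.
Since $w$ has $x>c_1$, it is the midpoint of jump number $j+1$ from $p$.
\endproof

For $z\in D$, Step 2 takes $z+k(1,1)$ to $z+k(1,-1)$, and Step 4 takes
this point to $z-k(1,1)$. So if two consecutive applications of $f$
involve no jump, the orbit has period at most $2$ and has no jumps at
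all. On every other orbit, at most two points of $X$ occur between
consecutive jumps. Also, one application of $f$ involves boundedly many
jumps. Hence boundedness of periods passes between $f$ and its jump map,
in both directions, and so do ergodicity and transitivity on
corresponding invariant sets.

\section{Proof of the Main Theorem}

\subsection{The Model Map}

We first define a PET $G_{r,c}$ of $T$ for every real number $r$. For
$z\in D$ and $\lambda\in\R$ we have
\begin{align}
z-\lambda v_e\in T_e&\iff
\langle z-c,e\rangle>\lambda>\langle z-c,ie\rangle,\label{in}\\
z+\lambda v_e\in T_e&\iff
\langle z-c,e\rangle>-\lambda>\langle z-c,ie\rangle.\label{out}
\end{align}
The directions $e$ with $\langle z-c,e\rangle>\lambda$ form an interval
in the cyclic order. This interval is nonempty and proper exactly when
$|\lambda|<\|z-c\|_\infty$. In that case exactly one $e$ satisfies
(\ref{in}) and exactly one satisfies (\ref{out}). Otherwise no $e$
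satisfies either.

Call $(z,\lambda)$ a {\it station\/} if $z\in D$, $\lambda\in\Z-r$, and
$|\lambda|<\|z-c\|_\infty$. The point of $T$ given by (\ref{in}) is its
{\it entrance\/}, and the point given by (\ref{out}) is its
{\it exit\/}. Since the diamonds $D+kv_e$ tile $\Sigma_e$, each point of
$T$ is the entrance of one station and the exit of one station. Let
$G_{r,c}$ send the entrance of each station to its exit.

The definition involves $r$ only through the set $\Z-r$, and changing the
sign of $\lambda$ exchanges entrances with exits. Therefore
\begin{equation}
\label{key}
G_{r+1,c}=G_{r,c},\qquad G_{-r,c}=G_{r,c}^{-1}.
\end{equation}
We also record that $w\mapsto iw$ conjugates $G_{r,c}$ to $G_{r,ic}$, and
that $w\mapsto\overline w$ conjugates $G_{r,c}$ to
$G_{r,\overline c}^{-1}$. For the latter, conjugation carries $T_e$ to
the set $T_{i\overline e}$ of the offset $\overline c$, and
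$v_{i\overline e}=-\overline{v_e}$.

\subsection{The Jump Lemma}

Suppose that $\|c\|_\infty\le s$. Let $z\in D$, let $k\ge0$ be an
integer, and put $\lambda=k-s$. We say that $(z,\lambda)$ {\it passes
test $e$\/} if $\langle z-c,e\rangle+\lambda<0$, and otherwise that it
{\it fails\/}.

If $k\ge1$, then $\langle z-c,e\rangle+k>-s$ for all $e$. This gives the
following rule.

\medskip\noindent
{\bf The Rule:\/} Let $k\ge1$, and suppose that an orbit is at $z+kv_e$
during the step which moves points along $\Sigma_e$. If test $e$ is
failed, then an $e$-jump starts here, with midpoint $z+\lambda v_e$. If
it is passed, then the following step takes the point to $z+kv_{-ie}$.
\medskip

For the same reason, when $k\ge1$ and $e=\pm1$, the point $z+kv_e$ lies
in $F_1$ exactly when test $ie$ is passed.

\begin{lemma}[Jump]
If $\|c\|_\infty\le s$, then the jump map of $f_{s,c}$ is $G_{s,c}$.
\end{lemma}

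\startproof
Consider a jump with midpoint $w\in T_e$, and write its endpoint as
$w-sv_e=z-kv_e$ with $z\in D$ and $k\in\Z$. Then $w$ is the entrance of
the station $(z,\lambda)$, where $\lambda=k-s$. We have
$$-1-k<\langle z-kv_e,ie\rangle=\langle w,ie\rangle-s
<\langle c,ie\rangle-s\le0,$$
so $k\ge0$. By (\ref{in}), test $-ie$ is failed.

If $k\ge1$, the orbit is at $z+kv_{-e}$. By the Rule it goes through the
tests $-e,ie,e,-ie$ until it fails one, say $e'$, and then it jumps from
$z+kv_{e'}$. If $k=0$, the orbit is at $z$. Steps 2 and 4 do not move
points of $D$, so the next jump starts at $z$. In both cases the next
jump is an $e'$-jump, for some $e'$, with midpoint $z+\lambda v_{e'}$.
This point is in $T_{e'}$ by Lemma \ref{mid}, so it is the exit of the
station.
\endproof

Statement 1 of the Main Theorem follows from the Jump Lemma and
(\ref{key}).

\subsection{Statement 2}

Let $p=(x,y)\in Y$ and $e={\rm sign}(x)$. Then $p=z+kv_e$ with $z\in D$
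and $k\ge0$. Put $\lambda=k-t$. Since $p\in X_{t,c}$, test $ie$ is
passed. If $k=0$, then test $e$ is failed: we have $|x-c_1|>t$ because
$p\notin F_2$, and $\langle p-c,e\rangle>-t$ because $|c_1|\le t$.

The point $\phi(p)=z+(k+m)v_e$ has the same pair $(z,\lambda)$ relative
to $s=t+m$. So it lies in $X_{s,c}$, and $p$ and $\phi(p)$ go through the
same tests with the same outcomes.

If all four tests are passed, then $k\ge1$, and both maps replace $e$ by
$-e$. So $\phi$ matches the two orbits, which have period $2$.

Otherwise, the next jumps after $p$ and after $\phi(p)$ have the same
midpoint, and they occur after the same number of tests. Points of an
orbit which precede the same jump are ordered by this number. By
Statement 1, the injective map $\phi$ therefore carries each
$f_{t,c}$-orbit with jumps, in order, into the $f_{s,c}$-orbit with the
same sequence of midpoints. Different orbits go to different orbits.
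This proves the conjugacy, and shows that every $f_{s,c}$-orbit with
jumps meets $Z$.

The orbits without jumps are the sets $\{z\pm k(1,1)\}$ with
$z\in O_{s-k}$ and $k\ge0$. Such an orbit meets $Z$ exactly when $k>m$.
\endproof

\subsection{Statement 3}

Since $\|c\|_1+2t\le1$, the square $\|z-c\|_\infty<t$ lies in $D$. Hence
$Y$ consists of the points of $X_{t,c}$ with $|x-c_1|>t$. These are the
points $w+tv_e$, where $e=\pm1$ and $w\in T_e$ belongs to
$$T^*=\{(x,y)\in T_\dE\cup T_\dW:\ |y-c_2|<2t\}.$$
An orbit visits $w+tv_e$ exactly when it is about to make the jump with
midpoint $w$. Thus $f_{t,c}|Y$ is identified with $G_{t,c}|T^*$.

Now $\phi(w+tv_e)=w+sv_e$, which lies in $X_{s,c}$ because $t\le s$. In
the same way, $f_{s,c}|Z$ is identified with $G_{s,c}|T^*$. The conjugacy
follows from $G_{s,c}=G_{t,c}^{-1}$.

Since $s<1$, the only $f_{s,c}$-orbits without jumps are in $O_s$. Every
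other orbit corresponds to an $f_{t,c}$-orbit with jumps. That orbit lies
in $Y$, so its sequence of midpoints meets $T^*$.
\endproof

\section{Properties of the Tiling}

From now on $s$ is irrational and $c\ne0$. The vectors used in the four
steps are then independent over $\Z$. So in one period of a periodic
orbit, the multiples added in each of the four steps sum to zero. In
particular there are as many $e$-jumps as $(-e)$-jumps.

\subsection{Offsets That Are Not Tame}

\begin{lemma}
\label{wild}
If $\|c\|_1\ge1$, then no periodic orbit has a jump. If $(s,c)$ is not
tame, then all periods are at most $2$.
\end{lemma}

\startproof
After a rotation, $c_1+c_2\ge1$. Then $T_\dN$ is empty, so a periodic
orbit has neither $\dN$-jumps nor $\dS$-jumps. Steps 1, 2 and 4 preserve
$x-y$ mod $2$, so $x-y$ is constant on the orbit in $X$. The sets $T_\dE$
and $T_\dW$ lie on opposite sides of the line $x-y=c_1-c_2$. Hence at
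most one of these two kinds of jump occurs, and therefore neither does.
The second assertion follows from the first and the Inversion Lemma.
\endproof

\subsection{The Last Stage}
\label{last}

Suppose that $(s,c)$ is tame, and let $t\in(0,1/2)$ be the distance from
$s$ to $\Z$. The jump map of $f_{s,c}$ is $G_{t,c}^{\pm1}$. If
$\|c\|_\infty\le t$, then $G_{t,c}$ is also the jump map of $f_{t,c}$.
In this case we invert $(t,c)$. This gives a new tame pair, whose offset
has Euclidean length $|c|/(t\sqrt2)>\sqrt2\,|c|$, and we repeat.

Tame offsets have length at most $1$, so the process stops. After a
rotation, it ends with a model map $G=G_{t,c}$ for which
\begin{equation}
\label{term}
t\in(0,1/2)\ {\rm is\ irrational},\qquad c_1>t,\qquad\|c\|_1\le1.
\end{equation}
The number of stages is bounded in terms of a lower bound for the
original $|c|$, and the successive parameters depend only on the original
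$s$. In the tame case, the number of jumps in one application of $f$ is
bounded in terms of the parameter. So, for tame pairs, it suffices to
bound the periods of $G$ in terms of $t$ and to prove that $G$ is ergodic
on its aperiodic set.

\subsection{The Arrow Picture}
\label{arrows}

In this section $t>0$ is any irrational number, $c$ is arbitrary, and
$G=G_{t,c}$. We draw the orbits of $G$ in a picture akin to the
arithmetic graphs of [{\bf S1}] and [{\bf H}].

Take any translate of the square grid whose edges are the vectors
$2tv_e$. Whenever an edge parallel to $v_e$ has its midpoint congruent
mod $2\Z^2$ to a point $w\in T_e$, draw on it an arrow in the direction
$-v_e$, with label $w$. If a station $(z,k-t)$ has entrance $w\in T_e$
and exit $w'\in T_{e'}$, then
$$w-tv_e=z-kv_e\equiv z+kv_{e'}=w'+tv_{e'}\pmod{2\Z^2}.$$
So an arrow labelled $G(w)$ starts at the head of each arrow labelled
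$w$. The arrows thus link up into {\it paths\/}, and each passage of a
path through a vertex uses a station. We need three facts.
\begin{enumerate}
\item The stations used at one vertex have the same $z$, and their values
of $\lambda$ are distinct and differ by even integers. The reason is that
$D$ and $D+(1,1)$ together form a fundamental domain for $2\Z^2$.
\item A label is periodic exactly when its path is closed. The reason is
that $2\Z^2\cap2t\Z^2=\{0\}$.
\item If $|c_1-c_2|\le1$, then each edge of slope $1$ carries at most one
arrow, and all arrows on a grid line of slope $1$ point the same way.
Indeed, $T_\dE$ and $T_\dW$ are then right triangles with legs
$1\mp(c_1-c_2)\le2$, and they have disjoint ranges of $x-y$ mod $2$. The
same holds for slope $-1$ if $|c_1+c_2|\le1$.
\end{enumerate}

\subsection{The Height Function}
\label{height}

Now assume (\ref{term}). Every edge carries at most one arrow, and every
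vertex has as many incoming as outgoing arrows. So there is an integer
function $h$ on the faces of the grid which increases by $1$ when we
cross an arrow from its left to its right, and is unchanged across empty
edges. The {\it level\/} of an arrow is the value of $h$ on its left.
Height functions of this kind were used by Pete [{\bf P}] for corner
percolation, and by Marchand, Marcovici and Siest [{\bf MMS}] for the
version of that model with a drift.

\begin{lemma}[Level]
The level is constant along each path.
\end{lemma}

\startproof
This is clear at a vertex with only one passage. Suppose that there are
two. By Fact 1, one of them uses a station with $|\lambda|\ge1$. If this
passage went straight through, then both points $z\pm\lambda v_e$ would
lie in $T_e$. This is impossible, as $T_e$ is an open triangle of width
at most $2$. So this passage turns by a right angle. The other passage
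uses the remaining two edges, and turns as well. At a turn, the face
inside the corner lies on the same side of both arrows, so the two arrows
have the same level.
\endproof

Call the lines $y=2j-1$, $j\in\Z$, the {\it odd lines\/}, and call the
region between two consecutive ones a {\it band\/}.

\begin{lemma}[Band]
Arrows cross the odd lines only upward, and each odd line is crossed by
exactly one arrow of each level. There is a constant $K=K(t)$ such that
at most $K$ arrows of any one level meet any one band.
\end{lemma}

\startproof
The arrows which point downward have labels in $T_\dE\cup T_\dN$. On this
set $|y|<1-c_1<1-t$, so they miss the odd lines.

An odd line meets a single row of edges. Let the midpoints in this row
lie at signed height $\eta\in(-t,t)$ above the line. Note that
$|c_2|<1-t$. So an edge of slope $1$ in this row carries an arrow exactly
when its midpoint is congruent to a point $(x,1+\eta)\in T_\dW$, that is,
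when $\eta<x<c_1$. An edge of slope $-1$ carries an arrow exactly when
its midpoint is congruent to a point $(x,-1+\eta)\in T_\dS$, that is,
when $-\eta<x<c_1$. Thus the labels of the arrows which cross odd lines
form the set
\begin{equation}
\label{section}
{\cal C}=\{(x,\eta,\sigma):\ |\eta|<t,\ \sigma=\pm1,\ \sigma\eta<x<c_1\},
\end{equation}
where $\sigma$ is the slope.

Moving one edge to the right along the row acts by
\begin{equation}
\label{rot}
(x,\sigma)\mapsto(x+2t,-\sigma)\quad{\rm on}\quad
(\R/2\Z)\times\{\pm1\}.
\end{equation}
This is a minimal rotation of a compact group. For one value of $\sigma$
the interval in (\ref{section}) contains $(0,t)$. So the arrows crossing
an odd line have gaps bounded in terms of $t$, and from left to right
their levels run through $\Z$.

Finally, a face meeting a band can be joined to a face on the bottom line
of the band by crossing boundedly many edges, and each crossing changes
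$h$ by at most $1$. So the arrows of a given level which meet the band
lie in a set of bounded diameter.
\endproof

A closed path cannot cross an odd line, so it has at most $K$ arrows. A
path which is not closed leaves every band after at most $K$ arrows, in
both time directions. So it crosses each odd line exactly once.

\subsection{Proof of Theorem \ref{tiling}}

The bound on the periods follows from Lemma \ref{wild} if $(s,c)$ is not
tame, and from \S\ref{last} and \S\ref{height} if it is. There are
finitely many itineraries of bounded length, and the points which follow
a given one form a convex polygon. Hence there are finitely many periodic
tiles, and $\Omega$ is polygonal.

Suppose that $\Omega$ has area zero. Then the number of $e$-jumps minus
the number of $(-e)$-jumps has integral zero over $X$. By
Lemma \ref{mid}, $T_e$ and $T_{-e}$ have the same area. But slicing along
the lines $x-y=b$ gives
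$${\rm area}(T_\dE)-{\rm area}(T_\dW)=\int_{-1}^1(b+c_2-c_1)\,db
=2(c_2-c_1),$$
and likewise ${\rm area}(T_\dN)-{\rm area}(T_\dS)=-2(c_1+c_2)$. This
forces $c=0$.
\endproof

\section{Ergodicity}

We keep the assumption (\ref{term}). The set $\cal C$ meets every
aperiodic orbit of $G$. So Statement 1 of Theorem \ref{dynamics} reduces
to the ergodicity of $P=G|{\cal C}$. Our argument follows the pattern of
the method of essential values [{\bf Sch}]: we compare two nearby orbits
which are separated by exactly one discontinuity.

\subsection{Two Commuting Maps}

The map $P$ sends an arrow crossing an odd line to the arrow of the same
level on the next odd line up. Let $g$ send it to the arrow of the next
level on the same line. Both maps are invertible piecewise translations
of $\cal C$, and
$$Pg=gP.$$
Call the subsets of $\cal C$ on which $\eta$ is constant the
{\it fibers\/}. The map $P$ permutes the fibers by the irrational
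rotation $\eta\mapsto\eta-2$ mod $2t$, and it preserves length in the
fibers. The map $g$ preserves each fiber, and it is ergodic there because
it is a first return map of (\ref{rot}).

\subsection{Sliding the Grid}

Let $n$ be the denominator of a continued fraction convergent of $1/t$.
Then $0,2,\dots,2(n-1)$ are at least $t/n$ apart mod $2t$. Fix
$\theta\in(0,t)$, let $n$ be large, and put $\epsilon=\theta/n$. For
$w=(x,\eta,\sigma)$ write $w^\epsilon=(x,\eta+\epsilon,\sigma)$.

Draw the grid in which an arrow labelled $w$ has midpoint $(x,\eta-1)$.
By the Band Lemma there is a constant $K_1$ such that the arrows $w$,
$P^nw$ and $gP^nw$ all cross horizontal sides of the rectangle
$${\cal R}=[-K_1n,K_1n]\times[-1,2n-1].$$
Slide the grid upward by $\epsilon$, and watch the edges which initially
meet $\cal R$. Call $w$ {\it good\/} if the following conditions hold.
\begin{enumerate}
\item No midpoint crosses a line $x\pm y\in1+2\Z$.
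\item The midpoints of exactly one row cross a line $y\in c_2+2\Z$.
\item The rows which meet $y=-1$ and $y=2n-1$ continue to do so.
\end{enumerate}

The only lines which matter in Condition 2 are $y=c_2+2j$ with
$0\le j<n$. Each is crossed when $\eta$ lies in a certain interval of
length $\epsilon$ mod $2t$, and these $n$ intervals are disjoint. So
Conditions 2 and 3 hold on a set of fibers of measure at least
$\theta-2\epsilon$. The functions $x\pm y$ take $O(n)$ values at the
midpoints under consideration. So in each fiber Condition 1 fails on a
set of length at most $K_2\theta$, where $K_2$ is independent of $n$ and
$\theta$.

\begin{lemma}[Shift]
If $w$ is good, then $P^n(w^\epsilon)=(gP^nw)^\epsilon$.
\end{lemma}

\startproof
The sides of the sets $T_e+2\Z^2$ lie on vertical lines and on the lines
in Conditions 1 and 2. So the arrows change only in the row given by
Condition 2. Since $|c_2|<1-t$, this row lies strictly between the two
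rows in Condition 3.

Consider an edge of this row at the moment when its midpoint is congruent
to a point $(x,c_2)$. Suppose that it has slope $1$. Mod $2$, the number
$x$ lies in exactly one of the intervals $(c_1,c_2+1)$ and
$(c_2-1,c_1)$. In the first case the midpoint leaves $T_\dE$, and in the
second it enters $T_\dW$. For slope $-1$ the intervals are $(-1-c_2,c_1)$
and $(c_1,1-c_2)$, and the midpoint leaves $T_\dS$ or enters $T_\dN$.

Thus each edge of the row either loses a leftward arrow or gains a
rightward one. If we normalize the old and new height functions to agree
below the row, then the new one is smaller by $1$ above the row. So the
arrow $gP^nw$, whose level exceeded that of $w$ by $1$, now has the same
level as $w$.
\endproof

\subsection{The End of the Proof}

Let $A\subset{\cal C}$ be a measurable $P$-invariant set, and let $B$ be
the symmetric difference of $A$ and $g^{-1}A$. Then $B$ is $P$-invariant,
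so it meets almost every fiber in a set of the same length $\beta$.

Suppose that $\beta>0$, and fix $\theta$ with $K_2\theta<\beta/2$. The
good points of $B$ then have measure at least
$(\theta-2\epsilon)\beta/2$. Let
$$A_\epsilon=\{w\in{\cal C}:\ 1_A(w^\epsilon)\ne1_A(w)\}.$$
Its measure tends to $0$ with $\epsilon$. If $w$ is good and neither $w$
nor $gP^nw$ lies in $A_\epsilon$, then the Shift Lemma gives
$$1_A(w)=1_A(w^\epsilon)=1_A(P^n(w^\epsilon))=1_A(gP^nw)=1_A(gw),$$
so $w\notin B$. Since $gP^n$ preserves measure, the good points of $B$
have at most twice the measure of $A_\epsilon$. For large $n$ this is a
contradiction.

Hence $A$ is $g$-invariant, and so it is a union of fibers up to a null
set. Since $P$ permutes the fibers ergodically, $A$ is null or conull.
\endproof

\section{Dense Orbits}

\subsection{The Seam Lemma}

We will study two invertible piecewise translations $P$, one of a
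polygonal set and one of a pair of flat tori. Both have the following
property. For each of the functions $u=x,\ y,\ x+y,\ x-y$ there is a
constant $u_0$ such that, in planar coordinates, the discontinuities of
the maps $P^k$ with $|k|\le n$ lie on the lines
\begin{equation}
\label{lines}
u=u_0+2m+2m's,\qquad m,m'\in\Z,\quad|m|,|m'|\le Kn.
\end{equation}
Only $O(n)$ of these lines meet a given bounded set. By the theory of
continued fractions, there are a constant $a>0$ and infinitely many $n$
for which distinct parallel lines in (\ref{lines}) are at least $a/n$
apart.

An open set is {\it invariant\/} if it is preserved by $P$ and $P^{-1}$
wherever these are defined. By the Baire category theorem, $P$ is
transitive on such a set provided that any two nonempty invariant open
subsets of it intersect.

A {\it seam\/} is a finite union $I$ of parallel segments on which $P$ is
undefined, with the following three properties.
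\begin{enumerate}
\item Up to finite sets, the two one-sided limits $P_+$ and $P_-$ map $I$
bijectively onto the same set $J$, on which $P^{-1}$ is undefined.
\item With countably many exceptions, the points of $J$ have well-defined
forward orbits and the points of $I$ have well-defined backward orbits.
\item The interval exchange $P_-^{-1}P_+$ of $I$ is minimal.
\end{enumerate}
The next result is a planar analogue of a step in Keane's minimality
theorem [{\bf K}].

\begin{lemma}[Seam]
If an invariant open set $U$ meets a seam $I$, then $U\cap I$ is dense in
$I$. In particular, two invariant open sets which meet $I$ intersect.
\end{lemma}

\startproof
We first claim that if $U$ contains a one-sided neighborhood of a segment
$J_0\subset J$, then $U$ meets $J_0$.

For $p\in J_0$, let the {\it tooth\/} at $p$ be the open segment of
length $a'/n$ which leaves $p$ perpendicularly on the given side. Take
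$a'$ small and take $n$ large, from the infinite sequence above. Then the
teeth lie in $U$, and for at least half of the points of $J_0$, by
length, the tooth meets none of the lines (\ref{lines}). Let $C_n$ be the
union of these teeth. The sets $P^k(C_n)$ with $n/2<k\le n$ lie in $U$,
and the sum of their areas is bounded below independently of $n$.

Now let $n$ run through a subsequence in which each term is more than
twice the preceding one. The total area is infinite, so two of these
sets, with exponents $k\ne k'$, overlap in positive area. This gives two
overlapping images of teeth, with bases $P^k(p)$ and $P^{k'}(p')$, where
$p$ and $p'$ have well-defined forward orbits. The bases are distinct,
because $P^{-1}$ is undefined on $J$. So one base lies in the other
tooth, and hence in $U$. By invariance, $p$ or $p'$ lies in $U$. This
proves the claim. The same argument applies to $P^{-1}$ and $I$.

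Suppose that $U$ contains a short segment $I_0\subset I$. Then it
contains a one-sided neighborhood of $P_+(I_0)$. By the claim, it
contains a dense open subset of $P_+(I_0)$. So it contains one-sided
neighborhoods of a dense set of subsegments of $P_-^{-1}P_+(I_0)$. By the
claim for $P^{-1}$, it is dense in $P_-^{-1}P_+(I_0)$. Iterating and
using minimality, we find that $U\cap I$ is dense in $I$.
\endproof

\subsection{Invariant Lines}

We turn to Statement 2 of Theorem \ref{dynamics}. By the Inversion Lemma
we may assume that $\|c\|_\infty\le s$ and $\|c\|_1>1$. The jump map is
then $G=G_{s,c}$. By Lemma \ref{wild}, $\Omega$ is the union of the
orbits with jumps. By the symmetries of the model map we may assume that
$c_1\ge c_2\ge0$, so that $T_\dN$ is empty and $\delta=c_1-c_2$.

\begin{lemma}
\label{cyl}
Suppose that $c_1-c_2>1$. The set $T\cap\{x>1+c_2\}$ is $G$-invariant and
has positive area, and $G$ preserves $x$ on it. On the rest of $T$ we
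have $G=G_{s,c^*}$, where $c^*=(1+c_2,c_2)$.
\end{lemma}

\startproof
Here $T=T_\dW\cup T_\dS$. Let $w$ be a point of $T$ with
$1+c_2<x<c_1$, and let $(z,\lambda)$ be the station with entrance $w$.

If $w\in T_\dW$, then $z+\lambda v_\dS=w-(0,2\lambda)$. This point lies
in $\Sigma_\dS$ and has the same $x$ as $w$. So it has $y<1-x<c_2$, and
it lies in $T_\dS$. It is therefore the exit. If $w\in T_\dS$, then
$z+\lambda v_\dW=w-(0,2\lambda)$ lies in $\Sigma_\dW$ and has
$y>x-1>c_2$. So it lies in $T_\dW$ and is the exit.

The sets $T_e\cap\{x<1+c_2\}$ are exactly the sets $T_e$ of the offset
$c^*$. So entrances and exits for $c^*$ are also entrances and exits for
$c$.
\endproof

The points of $X$ on an orbit from the first set have the form
$z\pm k(1,1)$, where $z=w+\lambda v_e$ and $w$ runs over the midpoints.
Their first coordinates lie in $x\pm s+\Z$, where $x$ is the conserved
value. So the orbit lies on finitely many vertical lines. Statement 2 of
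Theorem \ref{dynamics} now follows from the next lemma, applied to $c$ if
$\delta\le1$ and to $c^*$ if $\delta>1$.

\subsection{The Rails}

\begin{lemma}
\label{rail}
If $c_1+c_2\ge1$ and $|c_1-c_2|\le1$, then $G_{s,c}$ is transitive on
$T$.
\end{lemma}

\startproof
Use the arrow picture of \S\ref{arrows} with $t=s$. Call the grid lines
of slope $1$ {\it rails\/}, and orient them in the direction of the
$\dE$-arrows. The {\it phase\/} of a rail is its value of $x-y$ mod $2$.
There are no $\dN$-arrows, and each $\dS$-arrow leads from one rail to
the next. Several $\dS$-arrows may share an edge. The set $T_\dS$
contains the rectangle
$$|x-y-c_1+c_2|<1,\qquad-1<x+y<0.$$
Hence on every rail the vertices which receive an $\dS$-arrow have
uniformly bounded gaps.

\medskip\noindent
{\it The order along a rail.\/} For a station $(z,\lambda)$ write
$z-c=(\xi,\zeta)$. Then $\xi+\zeta<0$. By (\ref{in}) and (\ref{out}), the
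kinds of the entrance and the exit are given by this table.
$$\begin{array}{lccc}
{\rm entrance:}&\dE\ {\rm if}\ \zeta<\lambda<\xi,&
\dS\ {\rm if}\ \xi<\lambda<-\zeta,&\dW\ {\rm if}\ -\zeta<\lambda<-\xi,\\
{\rm exit:}&\dW\ {\rm if}\ \xi<\lambda<\zeta,&
\dS\ {\rm if}\ \zeta<\lambda<-\xi,&\dE\ {\rm if}\ -\xi<\lambda<-\zeta.
\end{array}$$
Order the passages on a rail first by their vertices and then by
$\lambda$. By the table and Fact 3 of \S\ref{arrows}, an arrow along the
rail always links the last passage at one vertex with the first passage
at the next. So the passages of a path during one visit to the rail form
an interval in this order. An interior vertex of such a visit has only
one passage and receives no $\dS$-arrow. Hence visits have bounded
length.

It follows that $T_\dS$ meets every orbit, that $P=G|T_\dS$ is a PET, and
that $P$ gives an order-preserving bijection from the $\dS$-arrows
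entering a rail to those leaving it. The two orders can be described
without mentioning stations. Arrows entering at the same vertex are
ordered by decreasing first coordinate of the label $z-\lambda v_\dS$.
Arrows leaving from the same vertex are ordered by increasing first
coordinate of the label $z+\lambda v_\dS$.

Choose an edge of the rail, and index both sets of $\dS$-arrows in order
by $\Z$, so that those behind the edge have the indices at most $0$. Then
the bijection adds to the index the flow through the edge, which is $1$
for an $\dE$-arrow, $-1$ for a $\dW$-arrow, and $0$ otherwise.

\medskip\noindent
{\it The seam.\/} An arrow with label $w=(x,y)\in T_\dS$ enters a rail of
phase $b(w)=x-y-2s$ mod $2$, and $b(Pw)=b(w)-4s$. The discontinuities of
the iterates of $P$ have the form (\ref{lines}). The only discontinuity
of $P$ of slope $1$ is the set $I=\{b=1\}$, where $z$ reaches a side of
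$D$ of slope $1$. Put $J=\{b=1-4s\}$. As $s$ is irrational, the second
property of a seam holds.

As the phase tends to $1$ from below, an edge of the rail carries an
$\dE$-arrow when its midpoint has $x\in(c_1,c_2+1)$ mod $2$. As the phase
tends to $1$ from above, it carries a $\dW$-arrow when
$x\in(c_2-1,c_1)$ mod $2$. These arcs are complementary. So the flows in
the two limits differ by $1$ on each edge, while the ordered sets of
$\dS$-arrows are the same. Therefore $P_\pm$ are bijections from $I$ to
$J$, and $P_-^{-1}P_+$ is the map which sends an entering arrow to the
next one, or the inverse of this map.

An orbit of this map consists of the labels of all the arrows entering
the rail. These are all the points of $I$ congruent mod $2\Z^2$ to a
point $w+2js(1,1)$, $j\in\Z$, for some fixed $w$. They are dense in $I$.
So $I$ is a seam.

Since $b$ evolves by an irrational rotation, every nonempty invariant
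open set meets $I$. By the Seam Lemma, $P$ is transitive, and hence so is
$G$.
\endproof

\subsection{Distant Offsets}

Here we prove Statement 3 of Theorem \ref{dynamics}. Let $P$ act on the
disjoint union of the tori $\R^2/L_1$ and $\R^2/L_2$ as follows. A point
of $\R^2/L_j$ is lifted to $F_j$ and then projected to $\R^2/L_{3-j}$.
The restriction of $P^2$ to the first torus is $f$. The discontinuities
of the iterates have the form (\ref{lines}), and those of $P$ itself come
from the four pairs of parallel sides of $F_1$ and $F_2$. We claim that
each pair gives a seam. By rotation and inversion, it suffices to treat
the horizontal sides of $F_1$.

In $\R^2/L_1$ both sides project to the circle $I$ given by
$y\equiv c_2+s$ mod $2s$, which has length $2$. In $\R^2/L_2$ they
project to one segment $J$, because they differ by $(2s,2s)$. In the
first torus they are identified using $(2s,-2s)$ instead. So
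$P_-^{-1}P_+$ is a rotation of $I$ by $\pm4s$, which is minimal.

After Step 1 we have $|x|>|c_1|-s\ge1$ and $|x-y|<1$. So Step 2 always
adds a nonzero multiple of $(0,2)$, of constant sign. The other steps
preserve $y$ mod $2s$. Hence the forward orbits from $J$ and the backward
orbits from $I$ meet no further horizontal discontinuity. The other
discontinuities remove only countably many points. This proves the claim.
It also shows that there are no periodic points.

Every nonempty invariant open set $U$ meets one of the four seams.
Otherwise $P$ maps each component of $U$, which is a subset of $F_1$ or
$F_2$, into a component by a translation. By finiteness of area, some
power of $P$ maps some component into itself. A translation which maps a
bounded set into itself is trivial, so we get periodic points, a
contradiction.

By the Seam Lemma, a family of disjoint nonempty invariant open sets has
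at most four members. Take a family with as many members as possible. Its
union is dense, and no member contains two disjoint nonempty invariant
open sets. So $P$ is transitive on each member. Since $P$ exchanges the
tori, $f$ is transitive on the part of each member in the first torus.
\endproof

\subsection{Proof of Theorem \ref{sharp}}

The pairs $(1\pm t,c)$ are tame, so Statement 1 of
Theorem \ref{dynamics} applies to them. The pair $(t,c)$ satisfies only
the second inequality in (\ref{tame}), and it has $\delta=a/t>1$. So
Statement 2 shows that $f_{t,c}$ is not ergodic on its aperiodic set.
Ergodicity on the aperiodic set is unaffected by reversing time, by
passing to the first return map to a set which meets all aperiodic
orbits, and by conjugating by a piecewise similarity.
\endproof

\section{Higher Dimensions}
\label{higher}

Let $Q=(-1,1)^n$, and write points of $\R^{2n}$ as $(x,y)$ with
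$x,y\in\R^n$. Up to linear conjugacy, the PET of [{\bf S1}, \S2.2]
attached to $M$ is defined, exactly as in the plane, by the data
$$F_1=\{x-y\in Q,\ y\in MQ\},\qquad F_2=\{x+y\in Q,\ x\in MQ\},$$
$$L_1=\{(2m+2Mk,\,-2Mk)\},\qquad L_2=\{(2Mk,\,2Mk+2m)\},$$
where $m,k\in\Z^n$.

\medskip\noindent
{\bf Proof of Theorem \ref{high}:\/}
Write $x=(x',x_n)$ and $y=(y',y_n)$, and put $Q'=(-1,1)^{n-1}$. We have
$$MQ=\{y'\in M_0Q',\ |y_n-\kappa\cdot y'|<s\}.$$
Let $V$ be the set of $(x',y')$ with $x',y'\in M_0Q'$ and
$x'\pm y'\in Q'$. This is a neighborhood of the origin. Over a point of
$V$, the slices of $F_1$ and $F_2$ are the planar parallelograms with
parameter $s$ and offset
$$c=(\kappa\cdot x',\ \kappa\cdot y').$$
The last column of $M$ is $s$ times the last basis vector. So $L_j$
contains the planar lattice $L_j$ in the $(x_n,y_n)$-plane. The PET
therefore preserves the slice and acts on it as $f_{s,c}$. Since
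$\kappa\ne0$, the offsets which occur fill a neighborhood of $0$.

Choose an open box $V'\subset V$ on which $|c|$ is bounded away from $0$.
By Theorem \ref{tiling}, the periods of the periodic points over $V'$ are
bounded. So these points form a finite union of polytopes. The same
theorem shows that the remaining points over $V'$ have positive volume.
They therefore contain an open set, in which every point with a
well-defined orbit is aperiodic. This open set lies in the limit set.
\endproof

\section{References}

\noindent
[{\bf H}] W. P. Hooper, {\it Renormalization of polygon exchange maps
arising from corner percolation\/}, Invent. Math. {\bf 191} (2013)
255--320.

\medskip\noindent
[{\bf K}] M. Keane, {\it Interval exchange transformations\/}, Math. Z.
{\bf 141} (1975) 25--31.

\medskip\noindent
[{\bf LV}] J. H. Lowenstein and F. Vivaldi, {\it Renormalization of a
one-parameter family of piecewise isometries\/}, arXiv:1406.6910.

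\medskip\noindent
[{\bf MMS}] R. Marchand, I. Marcovici and P. Siest, {\it Corner
percolation with preferential directions\/}, arXiv:2212.04399.

\medskip\noindent
[{\bf P}] G. Pete, {\it Corner percolation on $\Z^2$ and the square root
of 17\/}, Ann. Probab. {\bf 36} (2008) 1711--1747.

\medskip\noindent
[{\bf R}] G. Rauzy, {\it \'Echanges d'intervalles et transformations
induites\/}, Acta Arith. {\bf 34} (1979) 315--328.

\medskip\noindent
[{\bf Sch}] K. Schmidt, {\it Cocycles on Ergodic Transformation
Groups\/}, Macmillan Lectures in Mathematics {\bf 1}, Delhi (1977).

\medskip\noindent
[{\bf S1}] R. E. Schwartz, {\it The Octagonal PET I: Renormalization and
Hyperbolic Symmetry\/}, arXiv:1209.2390.

\medskip\noindent
[{\bf S2}] R. E. Schwartz, {\it The Octagonal PET II: The Topology of the
Limit Sets\/}, arXiv:1210.0179.

\medskip\noindent
[{\bf S3}] R. E. Schwartz, {\it The Octagonal PETs\/}, Mathematical
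Surveys and Monographs {\bf 197}, Amer. Math. Soc. (2014).

\medskip\noindent
[{\bf Y}] R. Yi, {\it The Triple Lattice PETs\/}, arXiv:1610.03814.

\end{document}
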